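# Any two open books can be mutually braided

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bode and Hsueh proved that every canonically fibered link in $S^3$ has a mutual arc presentation, and hence is the binding of a braided open book. They conjectured the same for all fibered links. We prove this conjecture. More generally, any two open books of any closed, connected, oriented 3-manifold can be put in a mutual arc presentation with at most three pages each, and can be mutually braided. The proof applies to all free Seifert surfaces. For incompressible surfaces in $S^3$, we show that freeness is also necessary for a mutual arc presentation with the disc.

## 1. Introduction

Two open books are *mutually braided* if their bindings are disjoint and each binding is positively transverse to the pages of the other book. An open book of $S^3$ is *braided* if it can be mutually braided with the unbook, the open book with disc pages. These notions go back to Rudolph [Ru] and Morton–Rampichini [MR]; we use the terminology of [BH]. Two open books are in a *mutual arc presentation* [BH] if their bindings meet in finitely many points, and these points cut each binding into arcs lying on pages of the other book.

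Bode and Hsueh [BH] list three conjectures about an arbitrary fibered link $L\subset S^3$.

* **Conjecture A** (Montesinos–Morton [MM]). There is a simple branched cover $S^3\to S^3$ whose branch link has two braid axes, with preimages $L$ and an unknot.
* **Conjecture B** (Bode [Bo]). $L$ is the binding of a braided open book.
* **Conjecture C** (Bode–Hsueh [BH]). The open book of $L$ has a mutual arc presentation with the unbook.

**Previous results.** Montesinos and Morton proved A for links obtained from the unknot by Hopf plumbings alone. Bode showed that B implies A, and proved B for fibered links of braid index at most 3 and for closures of homogeneous braids. Bode and Hsueh showed that C implies B. Their main theorem proves C for *canonically* fibered links, whose fiber is produced by Seifert's algorithm. Their construction works for canonical Seifert surfaces of non-split links, and puts the unknot on at most five pages.

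To our knowledge, these are the best results so far. For other 3-manifolds, [Bo] describes the known results as extremely scarce.

**New results.** Throughout, $M$ is a closed, connected, oriented 3-manifold.

**Theorem 1.** *Take any two open books of $M$, or more generally any two free Seifert maps (defined in §2).*

*(a) They can be isotoped into a mutual arc presentation in which each binding lies on at most three pages of the other.*

*(b) For every sufficiently large $d$, they can be smoothly isotoped to be mutually braided, with each binding meeting every page of the other in exactly $d$ points.*

No relation between the two open books is assumed. In particular, their plane fields need not be homotopic.

A connected Seifert surface is *free* if its exterior is a handlebody. Fiber surfaces and connected canonical surfaces are free.

**Theorem 2.** *Let $S\subset S^3$ be a connected Seifert surface with boundary $L$.*

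*(a) If $S$ is free, then $L$ and an unknot $U$ have a mutual arc presentation relative to $S$ and a disc, with $U$ on at most two pages and $L$ on at most three. The number three cannot be lowered unless $L$ is a trivial link.*

*(b) If $S$ is incompressible and has a mutual arc presentation with a disc, on any number of pages, then $S$ is free.*

**Corollary 3.** *Conjectures B and C hold for every fibered link in $S^3$. Every fibered link in $S^3$ is the closure of a P-fibered braid. Conjecture A holds in the form in which [Bo] deduces it from B.*

That form of Conjecture A is stated in §6.

**Idea of the proof.** Two pages of an open book form a Heegaard surface. If two open books have the same Heegaard surface, then each binding already lies on two pages of the other. In general the two surfaces agree only after stabilization.

We stabilize the Heegaard surface without changing the open book. We do this so that the surface still contains the binding and, *outside finitely many discs*, lies in three pages. On a common stabilization, the exceptional discs of each book can then be moved off the other binding.

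The passage from arcs to braids follows an idea of Cromwell [Cr] and Bode–Hsueh [BH, Proposition 2.5]. We give a complete proof in coordinates. Three-page presentations of a single link are classical; see [Dy].

## 2. Definitions and tools

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$. A *Seifert map* is a pair $(L,\theta)$, where $L\subset M$ is a nonempty smooth link and $\theta\colon M\setminus L\to\mathbb T$ is smooth, such that
$$\theta(s,w)=\arg w$$
on some tubular neighbourhood $L\times\mathbb C$. We orient $L$ so that $L\times\mathbb C$ has the orientation of $M$, and put $N=L\times\{|w|\le1\}$.

The *pages* are $S_t=\theta^{-1}(t)\cup L$. An open book is a Seifert map without critical points. We call $(L,\theta)$ *free* if $0$ is a regular value and $S_0$ is connected and free. Every open book is free, since the exterior of a page is a product $S_0\times[0,1]$.

Every Seifert surface $S$ is the regular page $S_0$ of a Seifert map. To see this, choose the tubular neighbourhood so that $S$ is given there by $w\in[0,\infty)$. Extend $\arg w$ near $S$ by a bicollar coordinate, and then over the rest of $M$ with values in $(0,2\pi)$. The pages $S_t$ with $|t|$ small form a *half open book* in the sense of [BH]. This is a copy of $S\times[-1,1]$ with the intervals over $\partial S$ collapsed.

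Two pairs $(L_1,\theta_1)$ and $(L_2,\theta_2)$ are in a *mutual arc presentation* if:

* $L_1\cap L_2$ is finite and meets every component of both links;
* $\theta_1$ is locally constant on $L_2\setminus L_1$, and $\theta_2$ is locally constant on $L_1\setminus L_2$.

For a presentation *relative to two Seifert surfaces*, the pages used must belong to half open books of those surfaces. All presentations constructed below have this property.

### Fans

A smooth curve that crosses a binding non-tangentially passes from a page to the opposite page. An arc presentation on three or more pages therefore needs either corners in the curve or a change in the angles between pages. We keep the links smooth and change the angles.

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Let $k_s\colon\mathbb R\to\mathbb R$, for $s\in L$, be a smooth family with $k_s'>0$ and $k_s(\phi+2\pi)=k_s(\phi)+2\pi$. The associated *fan* is the map $\Psi\colon M\to M$ that is the identity outside $N$ and is given on $N$ by
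$$\Psi(s,\rho e^{i\phi})=\Big(s,\ \rho\exp i\big[(1-\chi(\rho))\phi+\chi(\rho)k_s(\phi)\big]\Big).$$
It is a homeomorphism that fixes $L$ and restricts to a diffeomorphism of $M\setminus L$. Scaling $\chi$ to zero gives an isotopy to the identity.

Multiplying $\chi$ by a cutoff that vanishes near $\rho=0$ gives the following fact.

**(F)** For every compact $K\subset M\setminus L$ there is a diffeomorphism $\Psi_K$, smoothly isotopic to the identity, that equals the identity near $L$ and equals $\Psi$ near $K$.

A *fanned copy* of $(L,\theta)$ is a pair
$$\big(A(L),\ \theta\circ\Psi\circ A^{-1}\big),$$
where $\Psi$ is a fan and $A$ is a diffeomorphism smoothly isotopic to the identity. It is the image of $(L,\theta)$ under the homeomorphism $A\Psi^{-1}$, which is isotopic to the identity. Its binding and its regular pages are smooth. Our mutual arc presentations consist of fanned copies. In Theorem 1(b) the fans are removed and all isotopies are smooth.

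### Heegaard surfaces

A *stabilization* of a Heegaard splitting is obtained by drilling a boundary-parallel arc out of one handlebody. It is unique up to isotopy. We use two classical theorems.

* **Reidemeister–Singer** ([Re], [Si]; see [La] for a smooth proof). Any two Heegaard surfaces of $M$ become ambient isotopic after finitely many stabilizations of each.
* **Waldhausen** [Wa]. A genus $g$ Heegaard surface of $S^3$ is ambient isotopic to the $g$-fold stabilization of the standard 2-sphere.

If $S$ is free, the boundary of a regular neighbourhood of $S$ is a Heegaard surface. We denote it by $\Sigma(S)$.

## 3. Stabilizing inside three pages

**Proposition 4.** *Let $(L,\theta)$ be a free Seifert map and $S=S_0$. Choose $a\in(0,1)$ so that $[-2a,2a]$ consists of regular values. For every $n\ge0$ there are a fan $\Psi$, a smooth closed surface $\Sigma\supset L$, and a union $\Delta\subset\Sigma$ of $n$ disjoint closed discs, with the following properties. Write $\vartheta=\theta\circ\Psi$.*

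1. *$\Sigma$ is isotopic to the $n$-fold stabilization of $\Sigma(S)$.*
2. *On $\Sigma\setminus(L\cup\Delta)$ the function $\vartheta$ takes values in $\{-a,0,a\}$. If $n=0$, it takes values in $\{-a,0\}$.*
3. *Near each point of $L\setminus\Delta$ there is a submersion $w$ to $\mathbb C$ such that*
$$L=\{w=0\},\qquad \Sigma=\{\operatorname{Im}w=0\},\qquad \vartheta=h(\arg w),$$
*where $h$ is an orientation-preserving diffeomorphism of $\mathbb T$. Along $L$ we have $ds\wedge d\operatorname{Re}w\wedge d\operatorname{Im}w>0$, where $s$ is a positive parameter on $L$. Near this point, $\vartheta$ equals $-a$ on exactly one of the two sides of $L$ in $\Sigma$.*
4. *No component of $L$ is contained in $\Delta$.*

*Proof.* We build $n$ walls across the page $S$ and cut a door through each.

**Coordinates.** On $\theta^{-1}([-2a,2a])$ choose a vector field $Y$ with $d\theta(Y)=1$ that equals $\partial_\phi$ near $N$. Its flow gives an identification
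$$\theta^{-1}([-2a,2a])=(S\setminus L)\times[-2a,2a],$$
with second coordinate $t=\theta$. In $N$, the point $((s,\rho),t)$ is $(s,\rho e^{it})$. We work in $S\times[-2a,2a]$, which maps to $M$ by collapsing the intervals over $L$.

Choose $n$ disjoint properly embedded arcs in $S$, for instance boundary-parallel ones, each meeting $N$ in two radial segments. Thicken them to disjoint rectangles. Give each rectangle $R$ coordinates $(u,v)\in[-3,3]^2$ such that:

* $R\cap L=\{|v|=3\}$;
* $R\cap N=\{|v|\ge2\}$, and there the lines $u=\text{const}$ are radial segments.

**Walls and doors.** Over each rectangle, erect the wall
$$W=\{(u,v,t):\ 0\le t\le a,\ |u|\le 2-t/a\}.$$
It has a trapezoidal cross-section and a flat top at height $a$. Cut a door through it by deleting the points with $|v|<1$ and $t<a/2$.

Let $F$ be the frontier, in $S\times[-2a,2a]$, of the union of $\{t\le0\}$ with these $n$ walls with doors. Round the edges and corners of $F$ within a small neighbourhood of them. For $|v|\ge3/2$, do this independently of $v$, so that $F$ is there the graph of a smooth function $t=m(u)\in[0,a]$.

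Regard $m$ as a function on $S$, equal to $m(u)$ on each whole rectangle and to zero elsewhere. Its graph $G$ is the surface with walls but without doors. On $S\cap N$ the function $m$ depends only on $s$, and over $S\cap N$ the surfaces $F$ and $G$ coincide.

Raise the floor of each door slightly by an isotopy. Then $F$ is obtained from $G$ by drilling, from the region below $G$, the arc
$$W\cap\{v=0,\ t=a/4\}$$
in each wall. This arc is parallel into $G$ across the disc $W\cap\{v=0,\ t\ge a/4\}$. So each door is a stabilization, performed outside $N$.

**The discs.** The part $T$ of $F$ over one rectangle is a torus with one boundary circle. It contains two disjoint properly embedded arcs,
$$\alpha=\{u=0,\ t=a\},\qquad \gamma=\{v=0,\ t=0\}.$$
The arc $\alpha$ runs along the top of the wall, and $\gamma$ runs through the door. Thin strips around them in $T$ lie in the levels $t=a$ and $t=0$ respectively.

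The endpoints of $\alpha$ and $\gamma$ alternate on $\partial T$. Hence a regular neighbourhood of $\partial T\cup\alpha\cup\gamma$ has Euler characteristic $-2$ and just one boundary circle besides $\partial T$. Since $T$ has Euler characteristic $-1$, the rest of $T$ is a disc. Thus removing the two open strips from $T$ leaves a closed disc.

Let $\Delta'$ be the union of these $n$ discs. Then
$$F\setminus\Delta'\subset\{t=0\}\cup\{t=a\}.\tag{1}$$

**Closing up.** The boundary of $F$ is a graph over $L$, so $F$ embeds in $M$ with boundary $L$. The closed surface $F\cup S_{-a}$ is smooth away from $L$. In the normal disc of $N$ at $s\in L$, it consists of the two rays $\arg w=m(s)$ and $\arg w=-a$. We straighten this crease with a fan.

Choose a smooth family $\kappa_\mu$, for $0\le\mu\le a$, of lifts to $\mathbb R$ of orientation-preserving circle diffeomorphisms, with
$$\kappa_\mu(0)=\mu,\qquad \kappa_\mu(-\pi)=-a.$$
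For example, choose $\kappa_0$ and $\kappa_a$ and interpolate linearly. Let $\Psi$ be the fan given by $k_s=\kappa_{m(s)}$, and set
$$\Sigma=\Psi^{-1}(F\cup S_{-a}),\qquad \Delta=\Psi^{-1}(\Delta').$$
Near $L$ we have $\Sigma=\{\operatorname{Im}w=0\}$ and $\vartheta=\kappa_{m(s)}(\arg w)$. In particular, $\Sigma$ is smooth.

Property 2 follows from (1), and from $F=S_0$ when $n=0$. Also by (1), $m$ is locally constant on $L\setminus\Delta$, which gives property 3. Each component of $L$ has points outside the rectangles, which gives property 4.

For property 1, we have seen that $\Sigma$ is obtained from $\Psi^{-1}(G\cup S_{-a})$ by $n$ stabilizations. Replace $m$ by $\tau m$, for $0\le\tau\le1$, in both $G$ and $\Psi$. This gives a smooth isotopy of surfaces that is constant near $L$. At $\tau=0$ the surface bounds a smoothed copy of the thickened page $\theta^{-1}([-a,0])\cup L$, so it is isotopic to $\Sigma(S)$.

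Finally, enlarge the discs slightly so that their boundaries are smooth. All four properties persist. ∎

## 4. Mutual arc presentations

*Proof of Theorem 1(a).* Take two free Seifert maps, and a value of $a$ that works for both. By Reidemeister–Singer, their Heegaard surfaces become isotopic after $n_1$ and $n_2$ stabilizations, for some $n_1,n_2$.

Apply Proposition 4 with these numbers, and move one of the two resulting surfaces onto the other by a smooth ambient isotopy. We obtain fanned copies $(L_1,\vartheta_1)$ and $(L_2,\vartheta_2)$, and unions of discs $\Delta_1$ and $\Delta_2$, that satisfy properties 2–4 on the *same* surface $\Sigma$.

Every isotopy of $\Sigma$ extends to an ambient isotopy of $M$ preserving $\Sigma$. Applying it to $(L_2,\vartheta_2,\Delta_2)$ preserves properties 2–4. We may therefore move $(L_2,\Delta_2)$ by any isotopy of $\Sigma$.

We use a standard fact: in a connected surface without boundary, finitely many disjoint closed discs can be moved into any nonempty open set by a compactly supported isotopy. We make three moves.

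**First move.** Choose an isotopy of $\Sigma$ taking $\Delta_1$ into the nonempty open set $\Sigma\setminus(L_2\cup\Delta_2)$. Apply its inverse to $(L_2,\Delta_2)$. Now $L_2\cup\Delta_2$ lies in the connected surface $\Sigma\setminus\Delta_1$.

**Second move.** Apply to $(L_2,\Delta_2)$ an isotopy, supported in $\Sigma\setminus\Delta_1$, that takes $\Delta_2$ into $\Sigma\setminus(L_1\cup\Delta_1)$. The curve $L_2$ stays outside $\Delta_1$. Hence
$$\Delta_1\cap L_2=\Delta_2\cap L_1=\Delta_1\cap\Delta_2=\emptyset.\tag{2}$$

**Third move.** The surface $\Omega=\Sigma\setminus(\Delta_1\cup\Delta_2)$ is connected and contains $L_1\cap L_2$. By (2) and property 4, it meets every component of both links. By finger moves supported in $\Omega$, make each component of $L_2$ cross each component of $L_1$. By a small perturbation supported in $\Omega$, make the two links transverse in $\Sigma$. Condition (2) is preserved.

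Now $L_1\cap L_2$ is finite, and (2) gives
$$L_2\setminus L_1\subset\Sigma\setminus(L_1\cup\Delta_1).$$
On this set $\vartheta_1$ is continuous with values in $\{-a,0,a\}$, so it is locally constant. The same holds with the indices exchanged. This is a mutual arc presentation on at most three pages each. ∎

By property 3, the values of $\vartheta_1$ on successive arcs of $L_2$ alternate between $-a$ and elements of $\{0,a\}$. The same is true of $\vartheta_2$ along $L_1$. In particular, $|L_1\cap L_2|=2d$ is even. A small finger move in $\Omega$ next to an existing crossing adds exactly two crossings. So every sufficiently large $d$ occurs.

## 5. Mutual braiding

**Lemma 5.** *Let $(L,\theta)$ be a Seifert map, and let $K\subset M\setminus L$ be an oriented link missing the critical points of $\theta$. Suppose that $\theta$ is nondecreasing along $K$ and is nonconstant on every component. Then there is a diffeomorphism $E$, smoothly isotopic to the identity and equal to the identity near $L$, such that $\theta\circ E$ has positive derivative along $K$.*

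*Proof.* Parametrize each component of $K$ by $\mathbb R/\mathbb Z$. Let $p\ge0$ be the derivative of $\theta$ along it, and let $\bar p>0$ be the mean of $p$. Choose a smooth function $g$ on the component with $g'=\bar p-p$.

Since $d\theta\ne0$ at the points of $K$, there is a vector field $X$, compactly supported in $M\setminus L$, with $d\theta(X)=g$ along $K$. Let $E_\varepsilon$ be its flow. The derivative of $\theta\circ E_\varepsilon$ along $K$ is
$$p+\varepsilon g'+O(\varepsilon^2)=(1-\varepsilon)p+\varepsilon\bar p+O(\varepsilon^2),$$
with a uniform error term. This is positive for small $\varepsilon>0$. ∎

*Proof of Theorem 1(b).* Start with the presentation of §4, with $2d$ intersection points.

**Step 1: coordinates at a crossing.** Let $q\in L_1\cap L_2$. By (2), property 3 applies at $q$ to both pairs. Let $w_1,h_1$ and $w_2,h_2$ be the data it provides.

Let $z$ be a local defining function for $\Sigma$. Then $\operatorname{Im}w_j=\lambda_jz$, where $\lambda_j$ is smooth and nowhere zero. Replace $w_j$ by $w_j/\lambda_j$. If $\lambda_j<0$, also precompose $h_j$ with the rotation by $\pi$. Property 3 is preserved, and now
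$$w_1=x+iz,\qquad w_2=y+iz$$
for some real functions $x$ and $y$. Since the links are transverse in $\Sigma$, the functions $(x,y,z)$ are coordinates centred at $q$. The link $L_1$ is the $y$-axis and $L_2$ is the $x$-axis.

Choose $\sigma=\pm1$ so that $\sigma\,dx\wedge dy\wedge dz>0$. By the orientation condition in property 3,
$$L_2\text{ is directed by }\sigma\partial_x,\qquad L_1\text{ is directed by }-\sigma\partial_y.$$

Choose pairwise disjoint coordinate cylinders $Q=\{x^2+y^2<r^2,\ |z|<r\}$, one at each crossing, on which these descriptions hold.

**Step 2: separating the links.** Let $b\colon[0,\infty)\to[0,\infty)$ be smooth, with $b(0)>0$, $b'\le0$, and $b=0$ on $[r^2/4,\infty)$. Let $\zeta$ be a cutoff supported in $(-r,r)$ and equal to $1$ on $[-r/2,r/2]$. Take $b$ so small that $b(0)<r/2$ and $b(0)\max|\zeta'|<1$. Then
$$Z(x,y,z)=\big(x,\ y,\ z+\sigma\, b(x^2+y^2)\,\zeta(z)\big)$$
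is a diffeomorphism supported in $Q$ and smoothly isotopic to the identity.

In each cylinder, apply $Z$ to the first pair only. The new $L_1$ meets $Q$ in the curve $(0,y,\sigma b(y^2))$, so it is disjoint from $L_2$. After this move,
$$\vartheta_1|_{L_2}=h_1\big(\arg(x-i\sigma b(x^2))\big),\qquad
\vartheta_2|_{L_1}=h_2\big(\arg(y+i\sigma b(y^2))\big).$$
Differentiating in the positive directions of the two links gives
$$\sigma\frac{d}{dx}\arg\big(x-i\sigma b(x^2)\big)=\frac{b(x^2)-2x^2b'(x^2)}{x^2+b(x^2)^2},$$
$$-\sigma\frac{d}{dy}\arg\big(y+i\sigma b(y^2)\big)=\frac{b(y^2)-2y^2b'(y^2)}{y^2+b(y^2)^2}.$$
Both expressions are nonnegative, and both are positive at $0$.

Outside the cylinders, each function is still locally constant along the other link. Every component passes through a cylinder. So each $\vartheta_j$ is nondecreasing along the other link and is nonconstant on each of its components.

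The other link also misses the critical points of $\vartheta_j$. Inside the cylinders $\vartheta_j$ is a submersion, and outside them it takes only the regular values $0,\pm a$ on that link.

We now count strands. In each cylinder the argument above increases by exactly $\pi$, so $\vartheta_j$ increases by an amount in $(0,2\pi)$. By the alternation noted at the end of §4, two successive crossings take $\vartheta_j$ from $-a$ to $0$ or $a$, and then to $2\pi-a$. Hence $\vartheta_j$ has total degree $d$ on the other link.

**Step 3: removing the fans.** Each function now has the form $\vartheta_j=\theta_j\circ\Psi_j\circ A_j^{-1}$. Here $\theta_j$ is the original map, $\Psi_j$ is a fan, and $A_j$ is a diffeomorphism smoothly isotopic to the identity.

The two links are disjoint, so (F) applies to $\Psi_j$ with $K=A_j^{-1}(L_{3-j})$. Replace $\Psi_j$ by the resulting diffeomorphism. Neither link moves, and $\vartheta_j$ is unchanged near the other link. Both pairs are now Seifert maps, smoothly isotopic to the original ones.

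**Step 4: strict transversality.** Apply Lemma 5 to $(L_1,\vartheta_1)$ with $K=L_2$, and replace $\vartheta_1$ by $\vartheta_1\circ E$. This is an isotopy of the first pair that keeps its binding fixed. Do the same with the indices exchanged. Neither link moves, so the two changes do not interfere.

Each link is now positively transverse to the pages of the other. The degrees are still $d$, so each link meets every page of the other in exactly $d$ points. ∎

## 6. The three-sphere

*Proof of Theorem 2(a).* Choose a Seifert map with regular page $S_0=S$, and take the unbook as the second pair. Let $g$ be the genus of $\Sigma(S)$. By Waldhausen's theorem, we may take $n_1=0$ and $n_2=g$ in §4. By property 2, $U$ then lies on the two pages $S_{-a}$ and $S_0$, and $L$ lies on at most three pages of the unbook.

A link on two pages of the unbook lies in a tame 2-sphere, so it is trivial. ∎

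In the terminology of [BH], the mutual page index of any free Seifert surface and the disc is therefore at most $2$. The bound in [BH] is $5$, for canonical surfaces.

*Proof of Theorem 2(b).* Suppose that $L$ and $U$ are in a mutual arc presentation relative to $S$ and a disc, and put $\Gamma=L\cup U$.

We first show that $\pi_1(S^3\setminus\Gamma)$ is free. The graph $\Gamma$ lies in the union of finitely many disc pages with common boundary $U$. Every component of the complement of these discs is simply connected. The space $S^3\setminus\Gamma$ is obtained by gluing these components along the pieces into which $\Gamma$ cuts the discs. By van Kampen's theorem, its fundamental group is that of a graph, and so is free.

Next, $\Gamma$ lies in a half open book $H$ with page $S$. Put $X=S^3\setminus H$, which is homotopy equivalent to the exterior of $S$. We have inclusions
$$X\subset S^3\setminus\Gamma\subset S^3\setminus L.$$
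Since $S$ is incompressible, the loop theorem shows that it is $\pi_1$-injective in the link complement. Thus $\pi_1(S^3\setminus L)$ is an HNN extension of $\pi_1(X)$, and $\pi_1(X)$ injects into it. This injection factors through the free group $\pi_1(S^3\setminus\Gamma)$. Hence $\pi_1(X)$ is free.

The exterior of $S$ is irreducible because $S$ is connected. A compact, orientable, irreducible 3-manifold with nonempty boundary and free fundamental group is a handlebody [He, Chapter 5]. So $S$ is free. ∎

For example, an annulus with knotted core is incompressible and not free. It has no mutual arc presentation with a disc. The freeness hypothesis in Theorem 1(a) therefore cannot be dropped.

*Proof of Corollary 3.* Apply Theorem 1 to the open book of a fibered link $L$ and the unbook. Part (a) is Conjecture C. Part (b) is Conjecture B; in the terminology of [MR] and [Bo], it says that $L$ is the closure of a generalised exchangeable braid.

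By [Bo, Theorem 1.1], which builds on work of Rampichini, this property is equivalent, up to isotopy, to each of the following.

1. The open book of $L$ and the unbook are mutually braided in Rudolph's sense. In particular, all pages of the open book of $L$ are simultaneously braided surfaces.
2. $L$ is the closure of a P-fibered braid. That is, it is the closure of the braid of roots of a loop $g_t$ of monic complex polynomials with distinct roots, such that $(z,t)\mapsto\arg g_t(z)$ is a fibration of the complement of the roots.
3. There is a simple branched cover $\pi\colon S^3\to S^3$ and a Hopf link $U_1\cup U_2$, each component of which is a braid axis for the branch link, such that $\pi^{-1}(U_1)=L$ and $\pi^{-1}(U_2)$ is an unknotted braid axis for $L$.

Statements 2 and 3 are the remaining assertions. ∎

**Remark.** In statement 3 the branch link is transverse to the disc pages of both axes, but the two axes may induce opposite orientations on some of its components. Compare the discussion of the derived bibraid in [Bo]. This is the sense in which we obtain Conjecture A. We do not claim the variant in which the two orientations must agree.
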